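\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of foliated Schwarz symmetry for nonlocal problems in radial sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega\subset\R^N$, $N\ge2$, be an open radial set and let $I$ be a nonlocal operator with a radially decreasing kernel. A theorem of Jarohs states that a bounded continuous solution of $Iu=f(|x|,u)$ in $\Omega$, vanishing outside $\Omega$, is foliated Schwarz symmetric if it satisfies one nontrivial reflection inequality. We give a short self-contained proof. An energy inequality for a bounded kernel takes the place of the maximum principles, and a first moment gives the axis. This proof covers bounded sets, and unbounded sets when $f$ is nonincreasing near $u=0$, which is the property used in the original proof. For unbounded sets the theorem was stated under a weaker sign condition. We obtain that statement too, by a second argument which needs neither condition.
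\end{abstract}

\section{Introduction}

We consider bounded solutions of the Dirichlet problem
\[
(P)\qquad\left\{\begin{aligned}
(-\Delta)^s u&=f(|x|,u)&&\text{in $\Omega$,}\\
u&=0&&\text{on $\R^N\setminus\Omega$,}
\end{aligned}\right.
\]
where $s\in(0,1)$, $f:[0,\infty)\times\R\to\R$ is measurable, and $\Omega\subset\R^N$, $N\ge2$, is an open radial set, possibly unbounded or disconnected. Solutions may change sign and need not be radial. Following \cite{SW03}, we call $u$ \emph{foliated Schwarz symmetric} if there is $p\in\R^N\setminus\{0\}$ such that
\begin{equation}\label{fss}
u(x)\ge u(y)\qquad\text{whenever $|x|=|y|$ and $p\cdot x\ge p\cdot y$.}
\end{equation}
In other words, on every sphere about the origin the superlevel sets of $u$ are caps centered in the direction $p$.

For $e\in S^{N-1}$ put $H_e=\{x: x\cdot e>0\}$, $\sigma_ex=x-2(x\cdot e)e$ and $w_e=u-u\circ\sigma_e$. In \cite{J}, Jarohs derived \eqref{fss} for bounded $\Omega$ from two assumptions.
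\begin{enumerate}
\item[(U1)] For some $e_1\in S^{N-1}$, the function $w_{e_1}$ is nonnegative on $H_{e_1}$ and not identically zero.
\item[(F1)] For each $K>0$, the functions $f(r,\cdot)$, $r\ge0$, have a common Lipschitz constant on $[-K,K]$.
\end{enumerate}
For unbounded $\Omega$ his statement has two more.
\begin{enumerate}
\item[(U2)] $u(x)\to0$ as $|x|\to\infty$.
\item[(F2)] For some $\delta>0$, we have $f(r,0)=0$ and $tf(r,t)\le0$ for all $r\ge0$ and $|t|\le\delta$.
\end{enumerate}
We will also use the following condition.
\begin{enumerate}
\item[(F2$'$)] For some $\delta>0$, all the functions $f(r,\cdot)$ are nonincreasing on $[-\delta,\delta]$.
\end{enumerate}

As in \cite{J}, the fractional Laplacian is only the model case. Let $k:(0,\infty)\to[0,\infty)$ be nonincreasing and assume:
\begin{enumerate}
\item[(k)] $\int_{\R^N}\min\{1,|z|^2\}k(|z|)\,dz<\infty$, $\int_{\R^N}k(|z|)\,dz=\infty$, and $k$ is strictly decreasing on some interval $(0,r_0)$. If $\Omega$ is not connected, then $r_0=\infty$.
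\end{enumerate}
Let $I$ be the operator of the bilinear form
\[
\cJ(v,w)=\frac12\iint_{\R^N\times\R^N}(v(x)-v(y))(w(x)-w(y))\,k(|x-y|)\,dx\,dy,
\]
and let $\cD(\Omega)$ be the space of $v\in L^2(\R^N)$ with $\cJ(v,v)<\infty$ and $v=0$ outside $\Omega$. We write $(P')$ for problem $(P)$ with $I$ in place of $(-\Delta)^s$. A \emph{solution} of $(P')$ is a function $u\in\cD(\Omega)$ with
\[
\cJ(u,\varphi)=\int_\Omega f(|x|,u)\,\varphi\,dx\qquad\text{for all $\varphi\in\cD(\Omega)$ with bounded support.}
\]

\begin{theorem}\label{thm1}
Assume (k) and (F1). Let $u$ be a bounded solution of $(P')$ which is continuous in $\Omega$ and satisfies (U1). If $\Omega$ is bounded, or if (U2) and (F2$'$) hold, then $u$ is foliated Schwarz symmetric.
\end{theorem}

\begin{theorem}\label{thm2}
Assume (k) and (F1). Then, for any open radial set $\Omega$, every bounded solution of $(P')$ which is continuous in $\Omega$ and satisfies (U1) is foliated Schwarz symmetric.
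\end{theorem}

\begin{remark}
Theorem \ref{thm1} contains \cite[Theorems 1.1 and 1.7]{J}, the results for bounded sets. Theorem \ref{thm2} contains \cite[Theorems 1.2 and 1.8]{J}, the results for unbounded sets, exactly as stated there. (We follow the arXiv version, and we do not treat its results on minimizers and on radial symmetry.)

The proof of \cite[Theorem 1.8]{J} uses that the difference quotients of $f(r,\cdot)$ are nonpositive near $0$. This is (F2$'$), and it does not follow from (F1) and (F2), as $f(r,t)=-t\sin^2(\log|t|)$ shows. So Theorem \ref{thm1} covers the cases which that argument reaches. The longer proof of Theorem \ref{thm2} is needed only for the remaining cases, for which we know of no earlier proof.
\end{remark}

The rotating plane method comes from the local theory \cite{P,PW}; see \cite{SW12} for its use under (U1). The nonlocal version in \cite{J}, extended to systems in \cite{GJ}, rests on three weak and two strong maximum principles, several of them taken from \cite{JW}, and on a geometric criterion from \cite{SW12}. For Theorem \ref{thm1} we also rotate planes, but we use none of these results. Instead of the pointwise positivity of $w_e$ we use the positivity of its convolution with a bounded kernel, which is easy to prove and is stable under $L^2$ perturbations. Bounded and unbounded sets are then handled by the same estimate. We keep the test function $w^-1_{H_e}$ from \cite{JW,J}, and the separate treatment of a narrow slab and of a neighborhood of infinity from \cite{J}; compare \cite{CLL}. That \eqref{fss} holds once no $w_e$ changes sign on $H_e$ is well known \cite{B03,W}.

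The proof of Theorem \ref{thm2} adapts the idea of Brock's continuous Steiner symmetrization \cite{B00}, in the form used for nonlocal energies in \cite{CHVY,DV}: intervals of level sets attract each other, so in equilibrium they share their midpoint. On a circle this fails in general. We observe that (U1) yields a decomposition into arcs whose midpoints lie in one half circle, and for such arcs the idea works again.

Section \ref{prelim} introduces the bounded kernels, and Section \ref{linear} contains two lemmas on antisymmetric functions. Theorem \ref{thm1} is proved in Section \ref{rotating} and Theorem \ref{thm2} in Section \ref{arcs}.

\section{Preliminaries}\label{prelim}

From now on $u$ is as in Theorem \ref{thm2}, and $L$ is the constant in (F1) for $K=\|u\|_\infty$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R^N)$, and functions on $\Omega$ are extended by zero. We write $\Omega_e=\Omega\cap H_e$ and $w^\pm=\max\{\pm w,0\}$. A function $w$ is \emph{$e$-odd} if $w\circ\sigma_e=-w$, and $H_e$ is \emph{dominant} for $h$ if $h\ge h\circ\sigma_e$ on $H_e$.

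Regarding kernels as radial functions on $\R^N$, we put
\[
k_n=\frac{nk}{n+k},\qquad \mu_n=\int_{\R^N}k_n,\qquad I_nv=\mu_nv-k_n*v,\qquad \cJ_n(v,w)=\langle I_nv,w\rangle .
\]
Thus $\cJ_n$ is the form $\cJ$ with $k_n$ in place of $k$. The kernels $k_n$ are bounded, integrable and strictly decreasing on $(0,r_0)$, and they increase to $k$. Hence $\cJ_n(v,v)\uparrow\cJ(v,v)$ on $L^2$ and $\cJ_n(v,w)\to\cJ(v,w)$ on $\cD(\Omega)$. For $n\ge l$, the kernel $k_n-k_l$ is a nondecreasing function of $k$, so it is radially nonincreasing.

If $j$ is a radially nonincreasing integrable kernel and $w$ is $e$-odd, then
\begin{equation}\label{refl}
j*w(x)=\int_{H_e}\big[j(|x-y|)-j(|x-\sigma_ey|)\big]w(y)\,dy ,
\end{equation}
and the bracket is nonnegative for $x\in H_e$. So if $w\ge0$ on $H_e$, then for $x\in H_e$
\begin{equation}\label{pos}
0\le k_1*w(x)\le k_2*w(x)\le\dots,\quad\text{and $k_1*w(x)=0$ only if $w=0$ a.e.\ in $H_e\cap B_{r_0}(x)$.}
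\end{equation}

Since $\int k=\infty$, we can fix $n_0$ and $d>0$ with
\[
\kappa:=\int_{\{z_1>2d\}}k_{n_0}(|z|)\,dz>L .
\]
If $v\in L^2$ vanishes outside $H_e$, the pairs of points on opposite sides of $\partial H_e$ give
\begin{equation}\label{slab}
\cJ_{n_0}(v,v)\ge\kappa\int_{\{0<x\cdot e\le2d\}}v^2\,dx .
\end{equation}

\section{The linear problem for a reflection}\label{linear}

The function $w_e$ is $e$-odd and belongs to $\cD(\Omega)$. Subtracting the equations for $u$ and $u\circ\sigma_e$ gives
\begin{equation}\label{lin}
\cJ(w_e,\varphi)=\langle c_ew_e,\varphi\rangle,\qquad
c_e=\frac{f(|x|,u)-f(|x|,u\circ\sigma_e)}{w_e},\qquad |c_e|\le L,
\end{equation}
with $c_e=0$ where $w_e=0$. This holds for all $\varphi\in\cD(\Omega)$. Indeed, with $\eta_R(x)=\min\{1,(2-|x|/R)^+\}$, dominated convergence shows that $\eta_R\varphi\to\varphi$ in $L^2$ and in energy as $R\to\infty$.

\begin{lemma}\label{energy}
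Let $w$ be bounded and $e$-odd, let $v=w^-1_{H_e}$, and let $\tilde w$ be the $e$-odd function which equals $w^+$ on $H_e$. Then for all $n$
\begin{equation}\label{kato}
I_nv\le I_nv+k_n*\tilde w\le-I_nw\qquad\text{on $\{v>0\}$.}
\end{equation}
If $w\in\cD(\Omega)$, then $v\in\cD(\Omega)$ and
\begin{equation}\label{key}
\cJ_n(v,v)+\langle v,k_n*\tilde w\rangle\le-\cJ(w,v).
\end{equation}
\end{lemma}

\begin{proof}
The function $w+v=\tilde w+v\circ\sigma_e$ vanishes on $\{v>0\}$. On this set, therefore, $I_n(w+v)=-k_n*(\tilde w+v\circ\sigma_e)\le-k_n*\tilde w\le0$, which is \eqref{kato}. Multiplying by $v$ and integrating, we get \eqref{key} with $-\cJ_n(w,v)$ on the right. By Cauchy--Schwarz, $\cJ_n(v,v)\le\cJ_n(w,w)\le\cJ(w,w)$, so $v\in\cD(\Omega)$. The left side of \eqref{key} is nondecreasing in $n$ by \eqref{pos}, and $\cJ_n(w,v)\to\cJ(w,v)$.
\end{proof}

\begin{lemma}\label{support}
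Let $w\in\cD(\Omega)\setminus\{0\}$ be $e$-odd and nonnegative on $H_e$. Suppose that for some constant $C$ we have $\cJ(w,\varphi)\ge-C\langle w,\varphi\rangle$ for all nonnegative $\varphi\in C_c^\infty(\Omega_e)$. Then $k_1*w>0$ on $\overline\Omega\cap H_e$.
\end{lemma}

\begin{proof}
If $r_0=\infty$, this is \eqref{pos}. Otherwise $\Omega$ is connected, and so is $\Omega_e$, since $N\ge2$. Let $Z=\Omega_e\setminus\supp w$. For nonnegative $\varphi\in C_c^\infty(Z)$,
\[
0\le\cJ(w,\varphi)=-\lim_{n\to\infty}\langle k_n*w,\varphi\rangle\le-\langle k_1*w,\varphi\rangle .
\]
So the continuous function $k_1*w$ vanishes on $Z$. By \eqref{pos}, $Z$ contains every point of $\Omega_e$ at distance less than $r_0$ from $Z$. Thus $Z$ is open and closed in $\Omega_e$, and it is empty because $w\ne0$. Now apply \eqref{pos} again.
\end{proof}

\section{Foliated Schwarz symmetry by rotating planes}\label{rotating}

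\begin{prop}\label{open}
Under the assumptions of Theorem \ref{thm1}, let $w_{e_0}\ge0$ on $H_{e_0}$ and $w_{e_0}\not\equiv0$. Then $w_e\ge0$ on $H_e$ for all $e$ near $e_0$.
\end{prop}

\begin{proof}
There is $R$ such that $c_e\le0$ outside $B_R$ for all $e$; this is the only use of the last hypothesis of Theorem \ref{thm1}. Let $n=n_0$, $v=w_e^-1_{H_e}$ and
\[
S=\{x\in\overline\Omega:\ |x|\le R,\ x\cdot e_0\ge d\}.
\]
As $e\to e_0$, we have $v\to0$ and $\tilde w_e\to w_{e_0}$ in $L^2$, so their convolutions with $k_n\in L^2$ converge uniformly. By Lemma \ref{support}, $k_n*w_{e_0}$ has a positive lower bound on the compact set $S$. Hence, for $e$ near $e_0$,
\[
k_n*\tilde w_e\ge2\,k_n*v\quad\text{on $S$},\qquad x\cdot e\le2d\quad\text{on $(\Omega\cap\overline{B_R})\setminus S$.}
\]
Put $v_1=v1_S$ and $v_2=v-v_1$. Expanding the square and using the first of these inequalities,
\[
\cJ_n(v_2,v_2)+\mu_n\|v_1\|^2=\cJ_n(v,v)+\langle v_1,k_n*(v_1+2v_2)\rangle\le\cJ_n(v,v)+\langle v,k_n*\tilde w_e\rangle .
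\]
By \eqref{key}, \eqref{lin} and \eqref{slab}, the right side is at most
\[
\int c_ev^2\le L\|v_1\|^2+L\int_{\{0<x\cdot e\le2d\}}v_2^2\le L\|v_1\|^2+\frac L\kappa\,\cJ_n(v_2,v_2).
\]
Since $\mu_n\ge\kappa>L$, we get $v_1=0$ and $\cJ_n(v_2,v_2)=0$. Then $v_2$ is a constant in $L^2(\R^N)$, so $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $p=\int_{\R^N}x\,u(x)\exp(-|x|^2)\,dx$. Then
\begin{equation}\label{moment}
p\cdot e=\int_{H_e}(x\cdot e)\,w_e(x)\exp(-|x|^2)\,dx ,
\end{equation}
so $p\cdot e_1>0$ by (U1). In the open hemisphere $\{e:p\cdot e>0\}$, consider the set of directions $e$ with $w_e\ge0$ on $H_e$. It contains $e_1$ and is relatively closed. It is open by Proposition \ref{open}, because \eqref{moment} gives $w_e\not\equiv0$ on this hemisphere. Hence it is the whole hemisphere, and by continuity
\begin{equation}\label{all}
w_e\ge0\ \text{ on $H_e$}\qquad\text{whenever $p\cdot e\ge0$.}
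\end{equation}
If $x\ne y$, $|x|=|y|$ and $p\cdot x\ge p\cdot y$, then $e=(x-y)/|x-y|$ satisfies $p\cdot e\ge0$, $x\in H_e$ and $\sigma_ex=y$. So \eqref{all} gives \eqref{fss}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{arcs}

It suffices to show that no $w_e$ changes sign on $H_e$. Indeed, \eqref{moment} then gives $p\ne0$ and \eqref{all}, and \eqref{fss} follows as above. We need two lemmas. The first uses the classical reflection device for gradient bounds, as in \cite[Section 3.4]{GT}.

\begin{lemma}\label{lip}
If $|x|=|y|$, then $|u(x)-u(y)|\le d^{-1}\|u\|_\infty|x-y|$.
\end{lemma}

\begin{proof}
Fix $e$ and let $b(x)=2d^{-1}\|u\|_\infty\max\{-d,\min\{x\cdot e,d\}\}$. The function $v=(w_e+b)^-1_{H_e}$ vanishes unless $0<x\cdot e<d$, and $v=|w_e|-b$ on $\{v>0\}$. For $x$ in this slab, $2b(x)-b(x+z)-b(x-z)$ is nonnegative for all $z$ and equals $2b(x)$ if $|z\cdot e|\ge2d$. Thus $I_nb\ge Lb$ in the slab for $n\ge n_0$. Now \eqref{kato}, applied to $w_e+b$, gives
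\[
\cJ_n(v,v)\le-\cJ_n(w_e,v)-L\langle b,v\rangle .
\]
As in Lemma \ref{energy}, it follows that $v\in\cD(\Omega)$. Letting $n\to\infty$ and using \eqref{slab} and \eqref{lin}, we find $\kappa\|v\|^2\le L\langle|w_e|-b,v\rangle=L\|v\|^2$. So $w_e\ge-b$ on $H_e$. Take $e=(x-y)/|x-y|$, for which $x\cdot e=|x-y|/2$, and then exchange $x$ and $y$.
\end{proof}

Let $\lambda=L+1$. For $h\in L^2(\Omega)$ let $Gh\in\cD(\Omega)$ be the weak solution of $(I+\lambda)Gh=h$ in $\Omega$. The operator $G$ is self-adjoint and commutes with $O(N)$. The corresponding operator for $I_n$ is explicit:
\begin{equation}\label{neumann}
G_nh=\sum_{i\ge0}(\lambda+\mu_n)^{-i-1}K_n^ih,\qquad K_nh=1_\Omega\,(k_n*h).
\end{equation}
For bounded $h$ the series converges uniformly and defines $G_nh$ at every point.

\begin{lemma}\label{green}
Let $h\in L^2(\Omega)$ be bounded.
\begin{enumerate}
\item[(i)] $G_nh\to Gh$ in $L^2$.
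\item[(ii)] If $H_e$ is dominant for $h$, then it is dominant for $G_nh$. If also $\|h-h\circ\sigma_e\|>0$, then $\liminf_n\,[G_nh(x)-G_nh(\sigma_ex)]>0$ for every $x\in\Omega_e$.
\item[(iii)] $G_nh=(\lambda+\mu_n)^{-1}h+\int P_n(\cdot,y)h(y)\,dy$ with an $O(N)$-invariant kernel $P_n$ such that $H_e$ is dominant for $P_n(x,\cdot)$ whenever $x\in H_e$. Moreover $0\le P_n(x,y)\le\Gamma_n(|x-y|)$, where $\Gamma_n$ is bounded and nonincreasing and $\int_{\R^N}\Gamma_n\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is monotone convergence of quadratic forms; we recall the argument. The function $y_n=G_nh$ minimizes $E_n(y)=\cJ_n(y,y)+\lambda\|y\|^2-2\langle h,y\rangle$ on $L^2(\Omega)$, and $Gh$ is the minimizer of $E=\sup_nE_n$. The numbers $E_n(y_n)$ are nondecreasing and at most $\min E$, and $\lambda\|y_l-y_n\|^2\le E_l(y_l)-E_n(y_n)$ for $l\ge n$. So $y_n$ converges to some $y$. As $E_n(y)=\lim_lE_n(y_l)\le\min E$ for all $n$, we get $y=Gh$.

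(ii) The first claim follows from \eqref{refl} and \eqref{neumann}. For the second, put $h'=h-h\circ\sigma_e$ and $y_n=G_nh'$. Lemma \ref{support} applies to $Gh'$. By (i), there are $\varepsilon>0$ and a closed ball $B\subset\Omega_e$ centered at $x$ with $k_1*y_n\ge\varepsilon$ on $B$ for large $n$. Take a smooth $e$-odd function $\phi$ supported in $B\cup\sigma_eB$, with $\phi\ge0$ on $B$ and $\phi(x)>0$. The operator $M_n=\lambda+\mu_n-(K_n-K_1)$ satisfies, on $\Omega_e$,
\[
M_ny_n=h'+k_1*y_n\ge\varepsilon1_B,\qquad M_n\phi\le C1_B .
\]
Here $C$ is independent of $n$, because $I_n\phi$ is uniformly bounded by (k). Since $k_n-k_1$ is nonincreasing, the Neumann series for $M_n^{-1}$ preserves dominance. Hence $y_n(x)\ge\varepsilon\phi(x)/C$.

(iii) By \eqref{neumann}, $P_n(x,\cdot)=(\lambda+\mu_n)^{-1}G_n\big(1_\Omega\,k_n(|x-\cdot|)\big)$ for $x\in\Omega$, so (ii) gives the dominance. Take $\Gamma_n=\sum_{i\ge1}(\lambda+\mu_n)^{-i-1}k_n^{*i}$, and recall that convolutions of radially nonincreasing functions are radially nonincreasing.
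\end{proof}

Now put
\[
g=\lambda u+f(|x|,u)-f(|x|,0)\in L^2(\Omega)\cap L^\infty(\Omega).
\]
On each sphere about the origin, $g$ is a strictly increasing Lipschitz function of $u$. So $g$ satisfies (U1), and by Lemma \ref{lip} it is uniformly Lipschitz on these spheres. By \eqref{lin}, $w_e=G(g-g\circ\sigma_e)$ for all $e$. This means that $u-Gg$ is radial.

Suppose that some $w_e$ changes sign on $H_e$. Then $e\ne\pm e_1$, and after replacing $e$ by $-e$ we may assume $e\cdot e_1\ge0$. Write $H^\gamma=\{\gamma<\theta<\gamma+\pi\}$ in cylindrical coordinates $x=(r\cos\theta,r\sin\theta,z)$, chosen so that
\[
H_{e_1}=H^0,\qquad H_e=H^\tau,\qquad 0<\tau\le\pi/2 .
\]
The variable $\xi=(r,z)\in\R^{N-1}$ labels circles, $|\xi|=|x|$, and $dx=r\,d\theta\,d\xi$.

\medskip\noindent\textbf{Step 1: Decomposition into arcs.}
Fix a circle, regard $g$ as a function of $\theta$, and recall the area formula: $\int\phi\,|g'|\,d\theta=\int_\R\sum_{g(\theta)=t}\phi(\theta)\,dt$ for Borel functions $\phi\ge0$. It shows that, for almost every $t$, the set $\{g=t\}$ is finite, omits $0$ and $\pi$, and consists of upcrossings ($g'>0$) and downcrossings ($g'<0$). If $0<a<\pi$ and $g(\pm a)\ne t$, the number of upcrossings minus the number of downcrossings in $(-a,a)$ is
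\[
1_{\{g(a)>t\}}-1_{\{g(-a)>t\}} .
\]
By (U1) this number is $0$ or $1$, and it is $0$ for $a$ near $\pi$. We can therefore list the upcrossings $\alpha_i$ and the downcrossings $\beta_i$ in $(-\pi,\pi)$ so that
\begin{equation}\label{order}
|\alpha_1|\le|\beta_1|\le|\alpha_2|\le|\beta_2|\le\dots,\qquad g(-a)<t<g(a)\quad\text{for }|\alpha_i|<a<|\beta_i| .
\end{equation}
To each pair $(\alpha,\beta)=(\alpha_i,\beta_i)$ we attach the arc $A$ which runs counterclockwise from $\alpha$ to $\beta$. Its midpoint is $\gamma=(\alpha+\beta)/2$ if $\beta>0$, and $\gamma=\pi+(\alpha+\beta)/2$ if $\beta<0$. In both cases $\gamma\in[0,\pi]$. Note that $\beta\in H^\gamma$, and that $\alpha$ is the mirror image of $\beta$ in $\partial H^\gamma$.

The arcs depend measurably on $(\xi,t)$, since crossings can be located by sign changes of $g-t$ along dyadic partitions. Let $\nu$ be the measure on the set of all arcs given by summing over $i$ and integrating against $r\,d\xi\,dt$. Let $\cA_1$ consist of the arcs with $\gamma<\tau$, and $\cA_2$ of those with $\gamma\ge\tau$. For $\rho>0$ and $l=1,2$ put
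\[
g_l(\xi,\theta)=1_{\{|\xi|<\rho\}}\int_\R\ \sum_{A\in\cA_l\text{ at }(\xi,t)}1_A(\theta)\,dt,\qquad g_3=g\,1_{\{|x|\ge\rho\}} .
\]
We have $\partial_\theta1_A=\delta_\alpha-\delta_\beta$. By the area formula, $g_1$ and $g_2$ are bounded, $|\partial_\theta g_l|\le|\partial_\theta g|$, and $g-g_1-g_2-g_3$ does not depend on $\theta$.

\medskip\noindent\textbf{Step 2: An identity.}
The functional $\Phi(y)=-\langle\partial_\theta g_1,y\rangle$ is continuous on $L^2$, and for bounded $y$
\[
\Phi(y)=\int_{\cA_1\cap\{|\xi|<\rho\}}\big[y(\xi,\beta)-y(\xi,\alpha)\big]\,d\nu .
\]
It vanishes on functions independent of $\theta$. It vanishes on $u$, since $g$, and hence $u$, takes the same value at both ends of an arc. It also vanishes on $Gg_1$, as one sees by differentiating the rotation invariant quantity $\langle g_1,Gg_1\rangle$ along rotations of $g_1$. As $u-Gg$ is radial, we conclude that
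\begin{equation}\label{balance}
T(\rho):=\Phi(Gg_2)=-\Phi(Gg_3).
\end{equation}

\medskip\noindent\textbf{Step 3: $T$ is nonnegative, nondecreasing and not identically zero.}
If $\gamma$ and $\gamma'$ are the midpoints of arcs in $\cA_1$ and $\cA_2$ respectively, then $0<\gamma'-\gamma\le\pi$. So $H^\gamma$ is dominant for the indicator function of every arc in $\cA_2$. By Lemma \ref{green}(ii), the integrand in $\Phi(G_ng_2)$ is nonnegative and nondecreasing in $\rho$. By Lemma \ref{green}(i), $T$ has the same two properties.

Both families have positive measure, since otherwise $H^\tau$ or the opposite half space would be dominant for $g$, and $w_e$ would not change sign on $H_e$. Moreover, $\gamma'-\gamma=\pi$ cannot hold for almost all pairs: almost all midpoints would then be $0$ or $\pi$, and $g$ would be even in $\theta$, contrary to (U1). So for large $\rho$ there is a set of arcs in $\cA_1\cap\{|\xi|<\rho\}$ of positive measure for which $g_2$ is not symmetric about $\partial H^\gamma$. Lemma \ref{green}(ii) and Fatou's lemma give $T(\rho)>0$.

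\medskip\noindent\textbf{Step 4: $\int_0^\infty T(\rho)\,d\rho/\rho<\infty$.}
Let $y=G_ng_3$ and $F(\xi)=\sqrt r\,\|g(\xi,\cdot)\|_{L^2(d\theta)}$, so that $\|F\|_{L^2(d\xi)}=\|g\|$. By Lemma \ref{green}(iii), $P_n$ is an even function of $\theta-\theta'$, nonincreasing on $[0,\pi]$, with values between $0$ and $\Gamma_n(|\xi-\xi'|)$. Its total variation on the circle is thus at most $2\Gamma_n(|\xi-\xi'|)$. Young's inequality gives, for $|\xi|<\rho$,
\begin{equation}\label{deriv}
\|\partial_\theta y(\xi,\cdot)\|_{L^2(d\theta)}\le2\int_{\{|\xi'|\ge\rho\}}\Gamma_n(|\xi-\xi'|)\,F(\xi')\sqrt{r'}\,d\xi'<\infty .
\end{equation}
Every arc in $\cA_1$ with $|\xi|<\rho$ satisfies
\[
y(\alpha)-y(\beta)\le\int_{\{|\alpha|<|\theta|<|\beta|\}}|\partial_\theta y|\,d\theta .
\]
This is clear if $\alpha$ and $\beta$ have the same sign. If $\alpha<0<\beta$, use $y(\alpha)\le y(|\alpha|)$, which holds because $H^0$ is dominant for $y$. The case $\beta<0<\alpha$ does not occur, as it would give $\gamma>\pi/2\ge\tau$. We integrate over the arcs and use \eqref{order} and then \eqref{deriv}:
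\begin{align*}
-\Phi(G_ng_3)&\le\int_{B_\rho}|g(\xi,\theta)-g(\xi,-\theta)|\,|\partial_\theta y|\,dx\\
&\le4\iint_{\{|\xi|<\rho\le|\xi'|\}}\sqrt{rr'}\;\Gamma_n(|\xi-\xi'|)\,F(\xi)F(\xi')\,d\xi\,d\xi' .
\end{align*}
Integration against $d\rho/\rho$ produces the factor $\log(|\xi'|/|\xi|)$. Since the geometric mean is at most the logarithmic mean,
\[
\sqrt{rr'}\,\log\frac{|\xi'|}{|\xi|}\le\sqrt{|\xi||\xi'|}\,\log\frac{|\xi'|}{|\xi|}\le|\xi'|-|\xi|\le|\xi-\xi'| .
\]
Finally, $\int_{\R^{N-1}}|\zeta|\,\Gamma_n(|\zeta|)\,d\zeta=C_N\int_{\R^N}\Gamma_n\le C_N$ in polar coordinates. So \eqref{balance}, Fatou's lemma and Young's inequality yield
\[
\int_0^\infty T(\rho)\,\frac{d\rho}{\rho}\le4C_N\|g\|^2<\infty .
\]
This contradicts Step 3. Hence no $w_e$ changes sign on $H_e$, and Theorem \ref{thm2} is proved.\qed

\begin{thebibliography}{99}
\bibitem{B00} F.~Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000), 157--204.
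\bibitem{B03} F.~Brock, \emph{Symmetry and monotonicity of solutions to some variational problems in cylinders and annuli}, Electron. J. Differential Equations \textbf{2003}, No.~108.
\bibitem{CHVY} J.~A.~Carrillo, S.~Hittmeir, B.~Volzone and Y.~Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019), 889--977.
\bibitem{CLL} W.~Chen, C.~Li and Y.~Li, \emph{A direct method of moving planes for the fractional Laplacian}, Adv. Math. \textbf{308} (2017), 404--437.
\bibitem{DV} M.~G.~Delgadino and M.~Vaughan, \emph{Continuous symmetrizations and uniqueness of solutions to nonlocal equations}, arXiv:2310.13221.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.
\bibitem{GJ} A.~Greco and S.~Jarohs, \emph{Foliated Schwarz symmetry of solutions to a cooperative system of equations involving nonlocal operators}, arXiv:1910.07184.
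\bibitem{J} S.~Jarohs, \emph{Symmetry of solutions to nonlocal nonlinear boundary value problems in radial sets}, arXiv:1512.02868.
\bibitem{JW} S.~Jarohs and T.~Weth, \emph{Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl. \textbf{195} (2016), 273--291.
\bibitem{P} F.~Pacella, \emph{Symmetry results for solutions of semilinear elliptic equations with convex nonlinearities}, J. Funct. Anal. \textbf{192} (2002), 271--282.
\bibitem{PW} F.~Pacella and T.~Weth, \emph{Symmetry of solutions to semilinear elliptic equations via Morse index}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1753--1762.
\bibitem{SW12} A.~Salda\~na and T.~Weth, \emph{Asymptotic axial symmetry of solutions of parabolic equations in bounded radial domains}, J. Evol. Equ. \textbf{12} (2012), 697--712.
\bibitem{SW03} D.~Smets and M.~Willem, \emph{Partial symmetry and asymptotic behavior for some elliptic variational problems}, Calc. Var. Partial Differential Equations \textbf{18} (2003), 57--75.
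\bibitem{W} T.~Weth, \emph{Symmetry of solutions to variational problems for nonlinear elliptic equations via reflection methods}, Jahresber. Dtsch. Math.-Ver. \textbf{112} (2010), 119--158.
\end{thebibliography}

\end{document}
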